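# Projective dimension and tameness of hyperplane arrangements are not combinatorial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Terao's conjecture says that the intersection lattice of a hyperplane arrangement decides whether its module of logarithmic derivations has projective dimension 0. We show that the analogous statement fails for every positive bound on the projective dimension, over every infinite field. In each rank $\ell\ge4$ we construct a one-parameter family with constant lattice in which the projective dimension jumps from 1 to its largest possible value $\ell-2$. The general member is tame and the special member is not. We also show that in characteristic zero freeness itself can jump, in an equisingular family of divisors that are locally hyperplane arrangements.

## 1. Introduction

Let $K$ be an infinite field, $W$ an $\ell$-dimensional space of linear forms, and $S=\operatorname{Sym}W$. An *arrangement* $\mathcal A$ is a finite set of pairwise non-proportional nonzero forms. Its intersection lattice carries the same information as its matroid. Put
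$$D(\mathcal A)=\{\theta\in\operatorname{Der}_K S:\ \theta(\alpha)\in\alpha S\text{ for all }\alpha\in\mathcal A\}.$$
This module is reflexive, so $0\le\operatorname{pd}D(\mathcal A)\le\ell-2$. The module of logarithmic $p$-forms is $\Omega^p(\mathcal A)\cong(\bigwedge^pD(\mathcal A))^*$. The arrangement is

- *free* if $\operatorname{pd}D(\mathcal A)=0$;
- *tame* if $\operatorname{pd}\Omega^p(\mathcal A)\le p$ for all $p$;
- *factorable* if the characteristic polynomial of its lattice has only positive integer roots.

Pagaria, Pismataro, Tran and Vecchi [PPTV] study classes of factorable posets modelled on combinatorial criteria for freeness. Behind that work is the question of how much of the homological algebra of $D(\mathcal A)$ the poset determines. Terao conjectured that, over a fixed field, it determines freeness [OT, Conjecture 4.138].

### Previous results

**Freeness.** In rank three, Terao's conjecture holds for at most 14 lines over any field [BK], and for at most 18 lines over $\mathbb C$ [AS, MSS, G18]. Tsujie [T] recently disproved it over $\mathbb F_{121}$, by reducing one arrangement at two different primes. It is open in characteristic zero.

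**Finer invariants.** Ziegler [Z] showed that degrees of generators are not combinatorial; see [AKP, DP] for examples in higher rank. The generic splitting type of a line arrangement is not combinatorial either [G21].

**Projective dimension and tameness.** Abe [A1, A2] developed the theory of both and gave combinatorial criteria for certain classes of arrangements. I know of no earlier example in characteristic zero where either one differs between arrangements with the same lattice.

**Other divisors.** Schenck and Tohăneanu [ST] showed that freeness of conic–line arrangements is not combinatorial, using singularities that are not quasi-homogeneous. With quasi-homogeneous singularities, there is a conic–line counterexample to the version in which only the numbers of components and singularities of each type are fixed [NT].

### New results

**Theorem A.** *Let $\ell\ge4$ and $\lambda\in K\setminus\{0,1\}$. There is an algebraic family of rank $\ell$ arrangements $\mathcal A_t$, with $t$ in a Zariski-open subset of the affine line containing $\lambda$, such that:*

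1. *all $\mathcal A_t$ have the same intersection lattice, and it is factorable;*
2. *for $1\le p\le\ell-1$,*
$$\operatorname{pd}D(\mathcal A_t)=\operatorname{pd}\Omega^p(\mathcal A_t)=\begin{cases}1&t\ne\lambda,\\ \ell-2&t=\lambda.\end{cases}$$

*Hence tameness is not combinatorial, and for no $r\ge1$ is the condition $\operatorname{pd}D(\mathcal A)\le r$ combinatorial.*

One may take $K=\mathbb Q$. By Randell's lattice-isotopy theorem [R], the complex complements are then all diffeomorphic.

In characteristic zero the Jacobian ideal $J$ of an arrangement satisfies $\operatorname{pd}S/J=\operatorname{pd}D(\mathcal A)+2$. So Terao's conjecture in rank three says exactly that the lattice decides whether $J$ is saturated. Theorem A shows that this statement is false in every rank $\ell\ge4$.

The main tool is a realization theorem. It shows that the syzygies of every union of codimension-two linear subspaces occur as syzygies of some $D(\mathcal A)$, with control over the lattice.

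**Theorem B.** *Let $\ell\ge3$, and let $X\subset W$ be a spanning set of $k$ forms, any three of which are independent. Let $\Gamma$ be a set of $s\ge1$ pairs from $X$, and put*
$$I=\bigcap_{\{\beta,\beta'\}\in\Gamma}(\beta,\beta').$$
*For each integer $a\ge\max\{k,\binom k2-s\}$ there is a rank $\ell$ arrangement $\mathcal A$ with the following properties.*

1. *Its lattice depends only on $a$, $\Gamma$ and the matroid of $X$.*
2. *$D(\mathcal A)=F\oplus E$, where $F$ is free of rank $\ell-2$ and there is an exact sequence*
$$0\to S(-k)\to E\to I(-a)\to0.$$
3. *$\operatorname{Tor}_i(D(\mathcal A),K)\cong\operatorname{Tor}_i(I(-a),K)$ for $i\ge1$, and $\operatorname{pd}D(\mathcal A)=\operatorname{pd}\Omega^p(\mathcal A)=\operatorname{pd}I$ for $1\le p\le\ell-1$.*
4. *Its characteristic polynomial is $\big((T-a)(T-k)+s\big)\prod_{j=1}^{\ell-2}(T-b_j)$ for some positive integers $b_j$.*

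The last theorem concerns freeness itself. Like the toric arrangements of [PPTV], the divisors in it are locally hyperplane arrangements.

**Theorem C.** *There is a family of complex plane curves $C_t$ of degree nine, defined over $\mathbb Q$ and parametrized by a Zariski-open subset of the line, with these properties. Each $C_t$ consists of three lines and a sextic. It has exactly three singular points, each analytically isomorphic to five concurrent lines. Exactly one member of the family is not free.*

I do not settle Terao's conjecture in characteristic zero. The theorems show that it becomes false if "projective dimension 0" is replaced by any positive bound, or if "linear" is replaced by "locally linear".

## 2. The realization theorem

### 2.1. General choices

A *plane* is a two-dimensional subspace of $W$. The *rank function* of a list of subspaces $U_i$ is $J\mapsto\dim\sum_{i\in J}U_i$. We use two operations for which the new rank function is determined by the old one.

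**(G1)** Adjoin a general vector $v$ of $P$, where $P$ is the ambient space or a member of the list. For every sum $U$ of members,
$$\dim(U+Kv)=\min\{\dim U+1,\ \dim(U+P)\}.$$

**(G2)** Replace planes $P_i$ by their intersections with a general hyperplane $H$. Lovász's theorem on Dilworth truncation [L] states that
$$\dim\sum_{i\in J}(P_i\cap H)=\min\sum_r\Big(\dim\sum_{i\in J_r}P_i-1\Big),$$
where the minimum is over partitions of $J$ into nonempty blocks $J_r$. In particular, distinct planes have distinct intersections with $H$.

The word *general* has the following meaning. Carry out the whole construction with independent indeterminates as coefficients. Then specialize them to elements of $K$ so that the finitely many nonzero minors that occur remain nonzero. This is possible because $K$ is infinite, and it preserves all ranks.

### 2.2. The arrangement and its lattice

Choose a general basis $w_1,\dots,w_\ell$ of $W$. Put $W_j=\langle w_1,\dots,w_j\rangle$ and $\partial_j=\partial/\partial w_j$. We define sets $B_j\subset w_j+W_{j-1}$ by descending induction.

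- $B_\ell$ is $X$, rescaled so that each form has $w_\ell$-coefficient 1.
- $B_{\ell-1}$ consists of the rescaled differences $\beta-\beta'$ of distinct members of $B_\ell$, together with $a+s-\binom k2$ general forms in $w_{\ell-1}+W_{\ell-2}$.
- For $j\le\ell-2$, the set $B_j$ consists of the rescaled differences of distinct members of $B_{j+1}$.

The rescalings are possible because the flag is general. By (G2), the $\binom k2$ differences in $B_{\ell-1}$ are distinct, so $|B_{\ell-1}|=a+s$. Let $\Delta\subset B_{\ell-1}$ consist of the $s$ differences that come from pairs in $\Gamma$. Define
$$\mathcal B=B_1\cup\dots\cup B_\ell,\qquad \mathcal A=\mathcal B\setminus\Delta.$$
Put $b_j=|B_j|$ and $Q_j=\prod_{\beta\in B_j}\beta$. By construction $\mathcal B$ is supersolvable, with characteristic polynomial $\prod_j(T-b_j)$.

*Proof of B(1).* For $\beta,\beta'\in B_j$, the difference $\beta-\beta'$ spans $\langle\beta,\beta'\rangle\cap W_{j-1}$. Here $W_{j-1}$ is a general hyperplane of $W_j$. By (G1) and (G2), the given data therefore determine the matroid of each $B_j$. They also determine which pairs in $B_j$ give the same member of $B_{j-1}$.

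These in turn determine the matroid of $\mathcal B$, by induction on $j$. Indeed, if $Y\subset B_1\cup\dots\cup B_j$ meets $B_j$ in $\{\beta_0,\dots,\beta_r\}$, then
$$\operatorname{rk}Y=1+\operatorname{rk}\big((Y\setminus B_j)\cup\{\beta_1-\beta_0,\dots,\beta_r-\beta_0\}\big).\qquad\square$$

### 2.3. Splitting off a free module

The next lemma is the mechanism behind the freeness of supersolvable arrangements [JT]. Write $S_j=K[w_1,\dots,w_j]$.

**Lemma 2.1.** *A homogeneous derivation $\theta$ of $S_{j-1}$ that is logarithmic along $B_{j-1}$ extends to a homogeneous derivation of $S_j$ that is logarithmic along $B_j$.*

*Proof.* Write the members of $B_j$ as $w_j-b$. Let $f\in\operatorname{Frac}(S_{j-1})[w_j]$ be the polynomial of degree less than $|B_j|$ with $f(b)=\theta(b)$ for all these $b$. It suffices to show that $f\in S_j$, since we can then set $\theta(w_j)=f$.

Let $R$ be the localization of $S_{j-1}$ at a height-one prime. Group the $b$'s by their images in its residue field. A class with more than one element consists of forms $b_0+c\gamma$, where $c\in K$ and $\gamma\in B_{j-1}$ generates the prime. On this class the required values are taken by
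$$\theta(b_0)+(w_j-b_0)\,\theta(\gamma)/\gamma\in R[w_j].$$
On a one-element class they are taken by a constant.

The products $\prod(w_j-b)$ over different classes are comaximal in $R[w_j]$. The Chinese remainder theorem, followed by division by the monic polynomial $Q_j$, gives $f\in R[w_j]$. This holds for every height-one prime, so $f\in S_j$. $\square$

For $j\le\ell-2$, apply the lemma repeatedly to $Q_j\partial_j\in\operatorname{Der}S_j$. This gives $\theta_j\in D(\mathcal B)\subset D(\mathcal A)$ with $\theta_j(w_i)=0$ for $i<j$ and $\theta_j(w_j)=Q_j$. Put
$$F=\bigoplus_{j\le\ell-2}S\theta_j,\qquad E=\{\theta\in D(\mathcal A):\theta(W_{\ell-2})=0\}.$$

Suppose $\theta\in D(\mathcal A)$ kills $W_{j-1}$, with $j\le\ell-2$. Then $\theta(w_j)=\theta(\beta)$ is divisible by $\beta$ for every $\beta\in B_j$, and hence by $Q_j$. Subtracting a multiple of $\theta_j$ makes $\theta$ kill $W_j$. Thus $D(\mathcal A)=F+E$, and the sum is direct by triangularity.

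### 2.4. The rank-two summand

*Proof of B(2).* Let $Q'$ be the product of the $a$ forms in $B_{\ell-1}\setminus\Delta$. For $\beta\in B_\ell$ put $c_\beta=\partial_{\ell-1}\beta\in K$. The elements of $E$ are the derivations $gQ'\partial_{\ell-1}-f\partial_\ell$ such that
$$f\equiv c_\beta\,gQ'\pmod\beta\qquad\text{for all }\beta\in B_\ell.\tag{1}$$
The map sending such a derivation to $g$ has kernel $S\,Q_\ell\partial_\ell\cong S(-k)$. Let $I'\subset S$ be its image. We show that $I'=I$.

Let $N$ be the cokernel of the injection
$$S/(Q_\ell)\longrightarrow\bigoplus_{\beta\in B_\ell}S/(\beta).$$
By (1), $I'$ is the annihilator of the class of $(c_\beta Q')_\beta$ in $N$. So $S/I'$ embeds in $N$.

Since $\operatorname{pd}N\le2$, the associated primes of $N$ have height at most two. Also, $N$ is supported on the pairwise intersections of the hyperplanes of $B_\ell$. Hence every associated prime of $S/I'$ has the form $\mathfrak p=(\beta,\beta')$.

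Such a prime contains no third member of $B_\ell$. After localizing at $\mathfrak p$, only two congruences remain in (1). They have a common solution exactly when
$$(c_\beta-c_{\beta'})\,gQ'\in\mathfrak pS_{\mathfrak p}.$$
The constant $c_\beta-c_{\beta'}$ is nonzero because the flag is general. The only member of $B_{\ell-1}$ in $\mathfrak p$ is the rescaled difference $\beta-\beta'$. So $Q'\notin\mathfrak p$ exactly when $\{\beta,\beta'\}\in\Gamma$.

Therefore $I'_{\mathfrak p}=\mathfrak pS_{\mathfrak p}$ for pairs in $\Gamma$, and $I'_{\mathfrak p}=S_{\mathfrak p}$ for all other pairs. Primary decomposition gives $I'=I$. $\square$

*Proof of B(3).* The connecting map $\operatorname{Tor}_1(I(-a),K)\to K(-k)$ vanishes, because its source lies in degrees greater than $a\ge k$. This gives the statement about Tor. Since $\operatorname{pd}I\ge1$, it also gives $\operatorname{pd}D(\mathcal A)=\operatorname{pd}E=\operatorname{pd}I$.

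The module $E$ is reflexive of rank two over a factorial ring. Thus, up to shifts, $E^*\cong E$ and $(\bigwedge^2E)^*\cong S$, while $(\bigwedge^iE)^*=0$ for $i>2$. Expanding $(\bigwedge^p(F\oplus E))^*$ shows that $\Omega^p(\mathcal A)$ is the direct sum of a free module and $\binom{\ell-2}{p-1}$ shifted copies of $E$. $\square$

*Proof of B(4).* Delete the forms $\delta\in\Delta$ from $\mathcal B$ one at a time. On the hyperplane $\delta=0$, every other member of $B_{\ell-1}$ becomes a multiple of a member of $B_{\ell-2}$, and exactly two members of $B_\ell$ become equal. So each restriction is supersolvable with exponents $b_1,\dots,b_{\ell-2},k-1$.

By deletion–restriction, the characteristic polynomial of $\mathcal A$ is $\prod_{j\le\ell-2}(T-b_j)$ times
$$(T-a-s)(T-k)+s(T-k+1)=(T-a)(T-k)+s.\qquad\square$$

## 3. A subspace arrangement whose depth jumps

For a finite nonempty set $\mathcal P$ of planes, write $I(\mathcal P)=\bigcap_{P\in\mathcal P}(P)$.

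The following lemma is the basic double link of Lazarsfeld and Rao [LR]. Liaison methods were applied to singular loci of arrangements in [MNS].

**Lemma 3.1.** *Let $I=I(\mathcal P)$, and let $H=h_1\cdots h_n\in I$ be a product of linear forms. Let $c\in W$ be such that the $\langle c,h_i\rangle$ are $n$ distinct planes, none in $\mathcal P$. Then $I'=cI+(H)$ is the ideal of $\mathcal P\cup\{\langle c,h_i\rangle\}_i$, and $\operatorname{pd}I'=\operatorname{pd}I$.*

*Proof.* Since $c\nmid H$ and $H\in I$, we have $I':c=I$. This gives an exact sequence
$$0\to(S/I)(-1)\xrightarrow{\ c\ }S/I'\to S/(c,H)\to0.$$
The outer rings are reduced of pure codimension two and have no common minimal prime. So the associated primes of $S/I'$ are those of the listed planes, each with length one. This identifies $I'$.

The sequence also shows that $\operatorname{Tor}_i(S/I',K)\cong\operatorname{Tor}_i(S/I,K)(-1)$ for $i\ge3$. Both quotients have projective dimension at least two, so their projective dimensions agree. $\square$

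**Proposition 3.2.** *Let $\ell\ge4$ and $\lambda\ne0,1$. There is a family $\mathcal P_t$ of sets of planes, defined for $t$ in a Zariski neighbourhood of $\lambda$, whose rank function is constant and for which*
$$\operatorname{pd}I(\mathcal P_t)=1\quad(t\ne\lambda),\qquad\operatorname{pd}I(\mathcal P_\lambda)=\ell-2.$$

For $\ell=4$ the configuration consists of four skew lines in $\mathbb P^3$ and two transversals. The special value is the one at which the four lines lie on a quadric.

*Proof.* **Construction.** Take a basis $x,y,u,v,z_1,\dots,z_m$ of $W$, where $m=\ell-4$. For $t\ne0,1$ put
$$L=\langle x-y,\ u-v\rangle,\qquad L'=\langle x-\lambda y,\ u-tv\rangle.$$
Then $L\oplus L'=\langle x,y,u,v\rangle$. Modulo either $L$ or $L'$, the vectors $x,y$ become nonzero and proportional, as do $u,v$, while $x,u$ remain independent. So the list consisting of $L$, $L'$ and the basis vectors has a rank function independent of $t$.

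For $1\le j\le m$, choose general vectors $p_j\in L$ and $q_j\in L'$, and a general $c_j\in p_j+Kq_j$. By (G1), the rank function of the enlarged list is still independent of $t$. Define
$$I_0=(xv,\ yu),\qquad I_j=c_jI_{j-1}+(xv\,c_1\cdots c_{j-1}\,p_jz_j).$$
The ideal $I_0$ is that of the four planes $\langle x,y\rangle,\langle x,u\rangle,\langle v,y\rangle,\langle v,u\rangle$.

Lemma 3.1 applies at each step, for the following reasons.

- The new generator lies in $I_{j-1}$, since $xv\,c_1\cdots c_{j-1}$ does.
- The vector $c_j$ is general in $L\oplus L'$. So it lies in no earlier plane, in neither $L$ nor $L'$, and in no plane spanned by two of $x,v,c_1,\dots,c_{j-1},z_j$.
- The plane $\langle c_j,p_j\rangle=\langle p_j,q_j\rangle$ contains none of these last vectors. Indeed $z_j\notin L\oplus L'$, and each of the others has a nonzero $L$-component that is not proportional to $p_j$.

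Hence $I_m$ is the ideal of a set of planes, and $\operatorname{pd}S/I_m=2$. Let $\mathcal P_t$ be this set together with $L$ and $L'$. All its planes are sums of members of our list, so its rank function is constant.

**Projective dimension.** Put $I=I(\mathcal P_t)=I_m\cap(L)\cap(L')$. Then $M=I_m/I$ is the image of $I_m$ in $S/(L)\oplus S/(L')$, and
$$0\to M\to S/I\to S/I_m\to0\tag{2}$$
is exact.

Let $c=c_1\cdots c_m$. Let $g,g'$ be the residues of $c\,yu$ in the domains $S/(L)$ and $S/(L')$; both are nonzero. Modulo $L$ we have $xv=yu$ and $p_j=0$. Modulo $L'$ we have $xv=(\lambda/t)yu$ and $p_j=c_j$. So the generators of $I_m$ have the following images:
$$c\,yu\mapsto(g,g'),\qquad c\,xv\mapsto\Big(g,\ \frac\lambda t\,g'\Big),\qquad\frac c{c_j}\,xv\,p_jz_j\mapsto\Big(0,\ \frac\lambda t\,z_jg'\Big).$$
Thus $M\subset C:=Sg\oplus Sg'$. The module $C$ is a shift of $S/(L)\oplus S/(L')$, so $\operatorname{pd}C=2$.

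If $t\ne\lambda$, the first two images generate $C$. Then (2) gives $\operatorname{pd}S/I=2$.

If $t=\lambda$, then up to a shift
$$C/M\cong S/(L,L',z_1,\dots,z_m)=K.$$
Together with (2), this gives, for $i\ge3$ and up to shifts,
$$\operatorname{Tor}_i(S/I,K)\cong\operatorname{Tor}_i(M,K)\cong\operatorname{Tor}_{i+1}(K,K).$$
Since $\ell-1\ge3$, we conclude that $\operatorname{pd}S/I=\ell-1$. $\square$

## 4. Proof of Theorem A

Choose two general vectors in each plane of $\mathcal P_t$. Let $X$ be the set of these vectors and $\Gamma$ the set of chosen pairs. Any three members of $X$ are independent, because the planes are distinct. The ideal attached to $(X,\Gamma)$ is $I(\mathcal P_t)$.

Now adjoin a general vector of $W$ to $X$, and add to $\Gamma$ all pairs that contain it. By Lemma 3.1, with $H$ the product of the old members of $X$, this does not change the projective dimension of the ideal. It increases $k=|X|$ and $s=|\Gamma|$, and it leaves $\binom k2-s$ unchanged. Repeat until $X$ spans $W$ and
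$$a:=k+s+1\ \ge\ \binom k2-s.$$
By (G1), the matroid of $X$ is independent of $t$.

Let $\mathcal A_t$ be the arrangement given by Theorem B. Its lattice is constant by B(1). Its projective dimensions are as claimed, by B(3) and Proposition 3.2. It is factorable by B(4), since
$$(T-k-s-1)(T-k)+s=(T-k-1)(T-k-s).$$

It remains to see that the choices can be made uniformly in $t$. All forms in the construction are rational functions of $t$ and of the auxiliary coefficients. With those coefficients left as indeterminates, all ranks are the same for every $t\ne0,1$, so the linear dependencies hold identically. Fix values in $K$ that are general for $t=\lambda$. The finitely many minors and denominators required to be nonzero then remain nonzero on a Zariski neighbourhood of $\lambda$. This gives the family. $\square$

## 5. Proof of Theorem C

We work over $\mathbb C$. Let $G=u^3+v^3+w^3$, and put
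$$X=u-v,\qquad Y=v-2w,\qquad Z=w-tu,$$
where
$$(1-2t)(1+t^3)(2+t^3)(1+9t^3)\ne0.\tag{3}$$
Then $X,Y,Z$ are coordinates; write $G=G_t(X,Y,Z)$. In the coordinates $(u,v,w)$, the vertices of the triangle $XYZ=0$ are
$$(2,2,1),\qquad(1,2t,t),\qquad(1,1,t).\tag{4}$$
By (3), the cubic misses these vertices and meets each side in three distinct points. Define
$$C_t:\quad f_t(x,y,z)=xyz\,G_t(yz,xz,xy)=0.$$
We show that $C_t$ is free exactly when $t\ne-\frac12$. This value satisfies (3).

### Step 1: the singularities

The Cremona map $(x:y:z)\mapsto(yz:xz:xy)$ is an isomorphism off the coordinate triangles, and the cubic is smooth. The sextic meets $xyz=0$ only at the three vertices. So these are the only singular points of $C_t$.

The constant vector fields $\partial_u-\partial_v$, $\ \partial_v-4\partial_w$, $\ \partial_w-t^2\partial_u$ send $G$ to multiples of $X,Y,Z$ respectively. They send $X,Y,Z$ respectively to the nonzero constants $2$, $9$, $1+t^3$. We use the third field to treat the vertex $(0:0:1)$; the other two vertices are treated in the same way.

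Write $G_t=A(X,Y)+ZB(X,Y)+\cdots$. Applying the third field and setting $Z=0$ shows that $B$ is a constant linear combination of $A_X$ and $A_Y$. In the chart $z=1$, the lowest terms of $f_t$ are
$$\phi_5=xy\,A(y,x),\qquad\phi_6=x^2y^2\,B(y,x).$$
The form $\phi_5$ is a product of five distinct linear forms. Choose a constant field $\eta$ with $B(y,x)=\eta(A(y,x))$. Then
$$\phi_6=xy\,\eta(\phi_5)-\eta(xy)\,\phi_5\in\mathfrak m^2J(\phi_5),$$
where $\mathfrak m=(x,y)$ and $J(\phi_5)$ is the Jacobian ideal. So a change of coordinates removes $\phi_6$.

The ideal $J(\phi_5)$ is a complete intersection of two quartics, so $\mathfrak m^7\subset\mathfrak m^2J(\phi_5)$. By the finite determinacy theorem, $\phi_5$ is therefore 6-determined. Hence the germ of $f_t$ is analytically equivalent to $\phi_5$. In particular, the total Tjurina number of $C_t$ is $3\cdot16=48$.

### Step 2: a criterion for freeness

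Let $D_0$ be the module of derivations that kill $f_t$. It is isomorphic to the module of logarithmic derivations modulo multiples of the Euler field. Its sheaf $\mathcal E$ on $\mathbb P^2$ is a rank-two bundle with $c_1=-8$ and $c_2=8^2-48=16$. Thus $\mathcal E(4)$ has $c_1=c_2=0$.

If $C_t$ is free, then $\mathcal E(4)$ is trivial, so $(D_0)_3=0$.

Conversely, suppose $(D_0)_3=0$. Serre duality gives $h^2(\mathcal E(4))=h^0(\mathcal E(1))=0$, so Riemann–Roch gives $h^0(\mathcal E(4))\ge2$. A nonzero section cannot vanish on a curve, since $(D_0)_3=0$. As $c_2=0$, it vanishes nowhere. So $\mathcal E(4)$ is an extension of $\mathcal O$ by $\mathcal O$, and hence is trivial.

Thus $C_t$ is non-free exactly when it has a cubic logarithmic derivation that is not a multiple of the Euler field.

### Step 3: cubic derivations

A cubic logarithmic derivation has the form
$$\theta=q_1\,x\partial_x+q_2\,y\partial_y+q_3\,z\partial_z$$
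with quadrics $q_i$. At $(0:0:1)$ its linear part preserves five tangent directions, so it is scalar. This says that $q_1$ and $q_2$ have the same $z^2$-coefficient. The other vertices give the analogous conditions. After subtracting a multiple of the Euler field, we may therefore assume that the only square monomials in $q_1,q_2,q_3$ are $x^2,y^2,z^2$ respectively.

Substitute $(x,y,z)=(1/X,1/Y,1/Z)$ and multiply by $XYZ$. The fields normalized in this way correspond bijectively to the quadratic fields $\theta'$ with
$$\theta'(X)\in\langle X^2,XY,XZ,YZ\rangle$$
and the two analogous conditions for $Y$ and $Z$. These conditions say exactly that $\theta'$ is proportional to the Euler field at each of the points (4). Under this correspondence, tangency to the sextic becomes tangency to the cubic, and multiples of the Euler field correspond to each other.

If $\theta'$ is tangent to the cubic, subtract a multiple of the Euler field so that $\theta'(G)=0$. Since $G$ is nonzero at the points (4), proportionality to the Euler field there now means that $\theta'$ vanishes there.

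In the coordinates $(u,v,w)$, the quadratic fields that kill $G$ are the Koszul syzygies of $u^2,v^2,w^2$. They are the cross products
$$\xi\times(u^2,v^2,w^2),\qquad\xi\in\mathbb C^3.$$
Some nonzero field of this form vanishes at all three points (4) if and only if
$$(4,4,1),\qquad(1,4t^2,t^2),\qquad(1,1,t^2)$$
are proportional, that is, if and only if $4t^2=1$. Under (3) this means $t=-\frac12$. $\square$

## References

[A1] T. Abe, *Projective dimensions of hyperplane arrangements*, Trans. Amer. Math. Soc. 377 (2024), 7793–7827.

[A2] T. Abe, *Tame arrangements*, arXiv:2504.14902.

[AKP] T. Abe, L. Kühne, P. Pokora, *Addition theorems for Ziegler pairs of hyperplane arrangements*, arXiv:2509.19011.

[AS] C. Anghel, R. Stan, *Terao's freeness conjecture for arrangements of 15 and 16 lines*, arXiv:2610.25868.

[BK] M. Barakat, L. Kühne, *Computing the nonfree locus of the moduli space of arrangements and Terao's freeness conjecture*, Math. Comp. 92 (2023).

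[DP] A. Dimca, P. Pokora, *On the Jacobian algebras of Ziegler pairs of plane arrangements*, arXiv:2604.25637.

[G18] *Generic splitting types and Terao's conjecture for seventeen and eighteen lines*, arXiv:2611.21506.

[G21] *Counterexamples to the generalized Terao conjecture for 21 lines*, arXiv:2612.11666.

[JT] M. Jambu, H. Terao, *Free arrangements of hyperplanes and supersolvable lattices*, Adv. Math. 52 (1984).

[L] L. Lovász, *Flats in matroids and geometric graphs*, in Combinatorial Surveys, Academic Press, 1977, 45–86.

[LR] R. Lazarsfeld, P. Rao, *Linkage of general curves of large degree*, Lecture Notes in Math. 997, Springer, 1983.

[MNS] J. Migliore, U. Nagel, H. Schenck, *Schemes supported on the singular locus of a hyperplane arrangement in $\mathbb P^n$*, Int. Math. Res. Not. (2022).

[MSS] F. Monteiro, H. N. Sá Earp, T. S. R. Silva, *Foliations, free cores, and Terao's conjecture for seventeen lines*, arXiv:2611.14689.

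[NT] *On the Numerical Terao Conjecture*, arXiv:2608.05662.

[OT] P. Orlik, H. Terao, *Arrangements of Hyperplanes*, Springer, 1992.

[PPTV] R. Pagaria, M. Pismataro, T. N. Tran, L. Vecchi, *Inductive and divisional posets*, arXiv preprint, 2023.

[R] R. Randell, *Lattice-isotopic arrangements are topologically isomorphic*, Proc. Amer. Math. Soc. 107 (1989).

[ST] H. Schenck, Ş. Tohăneanu, *Freeness of conic-line arrangements in $\mathbb P^2$*, Comment. Math. Helv. 84 (2009).

[T] S. Tsujie, *A counterexample to Terao's conjecture for free hyperplane arrangements over $\mathbb F_{121}$*, arXiv:2611.35004.

[Z] G. M. Ziegler, *Combinatorial construction of logarithmic differential forms*, Adv. Math. 76 (1989).
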